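\documentclass[final]{siamltex}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{observation}[theorem]{Observation}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\good}{\mathcal{E}}

\title{\Large Round-Optimal Parallel Load Balancing in the Heavily Loaded Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $m$ balls that must be placed in $n\le m$ anonymous bins by
exchanging messages with randomly chosen bins in synchronous rounds. The
fastest known protocol with maximum load $m/n+O(1)$ and $O(m)$ messages,
due to Lenzen, Parter and Yogev, takes $O(\log\log(m/n)+\log^*n)$ rounds.
They conjectured that threshold protocols cannot avoid the first term.

We disprove the conjecture with a seven-round threshold protocol. From it
we obtain, for every $m\ge n$, maximum load $\lceil m/n\rceil+1$ in
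$\max\{0,\log^*n-\log^*(m/n)\}+O(1)$ rounds with $O(m)$ messages. This is
optimal up to an additive constant among protocols in which each ball
contacts $O(1)$ bins in expectation and never more than
$e^{\sqrt{\log n}}$. If each ball is confined to two random bins, we show
that $\Theta(1+\log\log n/\log(2m/n))$ rounds are necessary and sufficient
for maximum load $m/n+O(1)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A crowd of travellers reaches a town whose hotels have, between them, only
a few more beds than are needed. Each traveller telephones a hotel picked
at random, and those who are turned away try again. Most soon have a bed.
The last ones do badly, because the free beds are spread thinly over the
town and the calls do not fall on them evenly. Things would go faster if
the spare beds were concentrated in a few hotels, and if the last
travellers were just those who knew the number of such a hotel. We show
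that this can be arranged without any coordination.

Our setting is the parallel balls-into-bins model of Adler et
al.~\cite{acmr}. There are $m$ balls and $n$ bins. In each round the balls
send requests to bins, the bins reply, and balls may commit to a bin. The
bins have no public names, so a ball can find a new bin only by sampling
one at random. We want maximum load $m/n+O(1)$ in few rounds and with
$O(m)$ messages. For $m\gg n$ the best known bound is the
$O(\log\log(m/n)+\log^*n)$ rounds of Lenzen, Parter and Yogev~\cite{lpy}.
The main phase of their algorithm is a \emph{threshold protocol}: in each
round a bin fixes a threshold, accepts requests until its load reaches the
threshold, and rejects the rest. They prove that the $\log\log(m/n)$ term
is needed by threshold protocols in which balls contact $O(1)$ uniformly
random bins per round. They conjecture that every threshold protocol with
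load $m/n+O(1)$ needs $\Omega(\min\{\log\log(m/n),n\})$ rounds, however the
balls decide which bins to contact~\cite[after Theorem~2]{lpy}.

Our starting point is the idea behind the selfish load balancing protocol
of Berenbrink, Friedetzky, Goldberg, Goldberg, Hu and
Martin~\cite{selfish}. They choose migration probabilities so that the
expected load of each bin after one step is the average load, whatever the
present imbalance. All that remains is sampling noise, and its variance is
governed by the number of balls that moved. An imbalance of $g$ per bin is
thus replaced by one of about $\sqrt g$. We call this a \emph{square-root
step}. Repeating it until the imbalance is constant takes a doubly
logarithmic number of rounds.

We use only three such steps, and aim the last one at a small random set of
bins, called \emph{hubs}. The reason is the following calculation.

\begin{observation}\label{obs:pool}
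Let $m/n$ be an integer. Suppose that $h$ hubs have equal loads, every
other bin has load $m/n+1$, and $gn$ balls are still unplaced. If each of
these goes to a random hub, then the load of a hub has expectation
$m/n+1-n/h$ and variance at most $gn/h$.
\end{observation}

\begin{proof}
In the end the hubs hold $m-(n-h)(m/n+1)=h(m/n+1)-n$ balls, and by symmetry
each expects a $1/h$ share. The number of arrivals at a hub is binomial
with mean $gn/h$.
\end{proof}

The spare room at a hub grows like $n/h$, but the noise grows only like
$\sqrt{gn/h}$. Once $n/h$ is much larger than $g$, no hub overflows. So $g$
need not be brought down to a constant: a small power of $m/n$ will do.

Figure~\ref{fig:hub} turns this into a protocol. In round~1 the hubs reject
everything and the other bins accept everything, so a rejected ball knows
that it has found a hub. We call these balls \emph{guides}, and keep them
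in reserve. Rounds 2--3 and 4--5 are two square-root steps. In round~6 the
guides fill the ordinary bins exactly to the top, and in round~7 those left
over return to their hubs.

\begin{figure}[ht]
\begin{center}
\framebox{
\begin{minipage}{0.93\linewidth}
Let $M=\lceil m/n\rceil$ and $x=\lfloor (m/n)^{1/50}\rfloor$.\\
Each bin $v$ is a \emph{hub} with probability $x^{-14}$ and \emph{ordinary}
otherwise. It also tosses a fair coin $\xi_v\in\{0,1\}$.\\
Each ball is a \emph{scout} with probability $2x^{24}n/m$, \emph{late} with
probability $2x^{16}n/m$, and \emph{early} otherwise.
\begin{center}
\begin{tabular}{cllll}
Round & Senders & Request goes to & Ordinary threshold & Hub threshold\\ \hline
1 & scouts & first choice & $\infty$ & $0$\\
2 & early balls & first choice & $M-x^{28}$ & $M-x^{28}-x^{24}$\\
3 & unplaced early balls & second choice & $\infty$ & $\infty$\\
4 & late balls & first choice & $M-x^{16}$ & $M-x^{16}-x^{24}$\\
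5 & unplaced late balls & second choice & $\infty$ & $\infty$\\
6 & unplaced scouts & second choice & $M+\xi_v$ & $0$\\
7 & unplaced scouts & first choice & $0$ & $\infty$
\end{tabular}
\end{center}
\end{minipage}}
\end{center}
\caption{The hub protocol. Each ball has two random choices of bin.}
\label{fig:hub}
\end{figure}

The protocol has the following properties.
\begin{itemize}\itemsep0ex
\item A ball contacts at most two bins, both of which can be drawn in
advance, and sends at most three requests.
\item A bin answers only ``accept'' or ``reject'', and it fixes all its
thresholds before the first round.
\item Each request in rounds 1--6 goes to a new uniformly random bin. Only
round~7 departs from this.
\end{itemize}

\subsection{Related Work}

When balls arrive one at a time, giving each the less loaded of two random
bins yields maximum load $m/n+O(\log\log n)$. This was shown for $m=n$ by
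Azar et al.~\cite{abku} and for all $m$ by Berenbrink et al.~\cite{bcsv}.
An algorithm that sees both choices of every ball can achieve
$\lceil m/n\rceil+1$, by a result of Sanders et al.~\cite{sek}.

The parallel problem is well understood for $m=n$. With a constant number
of choices per ball and a constant number $r$ of rounds, the best load is
$\Theta((\log n/\log\log n)^{1/r})$. The lower bound, which looks for
symmetric trees among the choices, is due to Adler et al.~\cite{acmr}, and
Stemann's collision protocol~\cite{stemann} attains it. Lenzen and
Wattenhofer~\cite{lw} let the remaining balls contact more and more bins.
They obtain load~2 in $\log^*n+O(1)$ rounds with $O(n)$ messages, and
constant load in $\log^*n-\log^*l+O(1)$ rounds with $O(ln)$ messages. They
also prove a lower bound of $(1-o(1))\log^*n$ for $O(n)$ messages, which
holds even if bin addresses can be forwarded.

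For $m\gg n$ the closest work is~\cite{lpy}, described above. That paper
also gives a constant-round algorithm for the asymmetric model, in which
all balls share a labelling of the bins. Doubly logarithmic times occur for
selfish rerouting too, in Even-Dar and Mansour~\cite{em} and
in~\cite{selfish}, where a lower bound of $\Omega(\log\log m)$ is proved
for the protocols considered.

Several of our ingredients are borrowed. The threshold form of the
square-root step is from~\cite{lpy}. Bender et al.~\cite{bkss} use a
two-choice form, with balls assigned to steps at random, in their work on
history-independent allocation, and our early and late balls play the same
role. We finish off with the method of~\cite{lw}, or with the collision
protocol of~\cite{stemann} applied to small components in the manner of
Beck~\cite{beck}. Hubs are reminiscent of the coordinating bins in the
asymmetric algorithms of~\cite{lw,lpy}, and of iterative absorption in
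design theory~\cite{designs}, where the leftover of a random process is
pushed into a small vertex set. Our lower bounds build on the trees
of~\cite{acmr} and on the tower-type recursion of~\cite{lw}.

\subsection{Overview of our results}

The upper bounds are in Section~\ref{sec:upper}. Corollary~\ref{cor:seven}
states that the hub protocol alone achieves load $\lceil m/n\rceil+1$ when
$\log^{51}n\le m/n\le n^3$, which disproves the conjecture of~\cite{lpy}.
Theorem~\ref{thm:main} achieves the same load for every $m\ge n$ in
$\max\{0,\log^*n-\log^*(m/n)\}+O(1)$ rounds. This is a constant as soon as
$m/n$ exceeds some fixed iterated logarithm of $n$. Theorem~\ref{thm:two}
keeps to two choices per ball, and achieves load $m/n+O(1)$ in
$O(1+\log\log n/\log(2m/n))$ rounds.

Section~\ref{sec:lower} matches both bounds for every $m\ge n$, the first
up to an additive constant (Theorem~\ref{thm:lower}) and the second up to a
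constant factor (Theorem~\ref{thm:lowertwo}). These lower bounds allow
messages of any length and are not restricted to threshold protocols.

\section{Notation}\label{sec:notation}

Let $m\ge n$, $\mu=m/n$ and $M=\lceil\mu\rceil$. Logarithms are natural,
and $\log^*y$ is the number of times that $\log$ must be applied to $y$ to
reach a value at most~1. We fix an integer $c\ge1$, on which constants may
depend, and assume that $n$ is large. An event is \emph{negligible} if its
probability is $O(n^{-c-1})$, and holds \emph{with high probability}
(w.h.p.) if its probability is at least $1-n^{-c}$.

A \emph{choice} of a ball is a bin drawn independently and uniformly at
random. A round has three steps.
\begin{enumerate}[(1)]
\item Each ball may draw further choices, and may send messages to its
choices.
\item Each bin may send messages to balls that have contacted it.
\item Each ball may commit, irrevocably, to one of its choices.
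\end{enumerate}
All our protocols are \emph{symmetric}. This means that the balls run one
randomized program and the bins another, that both know $m$ and $n$, and
that neither has preassigned names. A bin sees its messages in random
order. In a \emph{$d$-choice} protocol no ball draws more than $d$ choices.
A protocol \emph{achieves load $L$ in $r$ rounds} if after round $r$ every
ball has committed, and at most $L$ have committed to any one bin.

While the hub protocol runs, we call a ball \emph{placed} once it has been
accepted, and the \emph{load} of a bin is the number of balls that it has
accepted.

We use two standard bounds on a binomial variable $Y$ with mean $\nu$
(Bernstein's inequality, and see~\cite{hr}):
\begin{align}
\Pr(|Y-\nu|\ge a)&\le 2\exp\bigl(-a^2/(2\nu+a)\bigr)&&\text{for }a>0,
\label{eq:bern}\\
\Pr(Y\ge a)&\le 2^{-a}&&\text{for }a\ge6\nu.\label{eq:big}
\end{align}
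We also use McDiarmid's inequality~\cite{mcd}. If a function of $N$
independent variables changes by at most $b$ when one variable changes,
then it differs from its mean by $a$ or more with probability at most
$2\exp(-2a^2/(b^2N))$.

\section{Upper bounds on the number of rounds}\label{sec:upper}

We prove two theorems. In what follows $\mu_0$ is a sufficiently large
constant.

\begin{theorem}\label{thm:main}
For every $m\ge n$ there is a symmetric protocol that w.h.p.\ achieves load
$M+1$ in
\[
\max\{0,\log^*n-\log^*\mu\}+O(1)
\]
rounds using $O(m)$ messages. Each ball draws $O(1)$ choices in expectation
and never more than $O(\log n)$.
\end{theorem}

\begin{theorem}\label{thm:two}
For every $m\ge n$ there is a symmetric two-choice protocol that w.h.p.\
achieves load $M+O(1)$ in $O(1+\log\log n/\log(2\mu))$ rounds, with $O(1)$
messages per ball. If $\mu\ge\mu_0$ the load is at most $M+2$.
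\end{theorem}

Both rest on the hub protocol. We first show that few bins receive an
unusual number of requests (Lemmas~\ref{lem:joint} and~\ref{lem:good}), and
that all other bins finish with load at most $M+1$ (Lemma~\ref{lem:hub}).
This settles the range $\log^{51}n\le\mu\le n^3$, and a direct argument
covers larger $\mu$ (Lemma~\ref{lem:huge}). For smaller $\mu$ some bins
overflow. We deal with them by drawing new choices
(Lemma~\ref{lem:finish}), or by using the two existing ones
(Lemmas~\ref{lem:comp} and~\ref{lem:sparse}).

Whenever we run the hub protocol we assume that $\mu_0\le\mu\le n^3$. Thus
$x$ exceeds any constant we need, $x^{50}\le\mu\le2x^{50}$, and
$x\le n^{3/50}$. The constants in expressions $O(x^k)$ are absolute. The
\emph{guides} are the scouts whose first choice is a hub.

\smallskip
\noindent{\bf Definition:}\quad
Let $V_t$ be the set of all bins for $t\le6$, and let $V_7$ be the set of
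hubs. Let $\lambda_t$ be the number of requests in round $t$ divided by
$|V_t|$, and let $\delta_t=x\sqrt{\lambda_t}+x^2$. A bin of $V_t$
\emph{deviates} in round $t$ if the number of requests it receives in that
round differs from $\lambda_t$ by more than $\delta_t$. A bin is
\emph{irregular} if it deviates in some round, and \emph{regular}
otherwise.

\begin{observation}\label{obs:fresh}
Fix $t$, and prescribe the choices of a set $F$ of balls. One can expose
part of the remaining randomness so that $V_t$ and the senders of round $t$
are determined, while the requests sent in round $t$ by balls outside $F$
remain independent and uniform on $V_t$.
\end{observation}

\begin{proof}
Expose the class of every ball and all the randomness of the bins. For
$t\in\{1,2,4\}$ this is enough. For $t\in\{3,5,6\}$ also expose all choices
except the second choices of the class that sends in round $t$; these have
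not been used before. For $t=7$ expose everything except \emph{which} hub
is the first choice of each guide outside $F$. Hubs accept nothing in
round~1, so this information has no effect on rounds 2--6.
\end{proof}

\begin{lemma}\label{lem:joint}
Let $S$ be a set of $k\ge1$ bins, and let $F$ be a set of at most $2k$
balls. Conditioned on any values for the choices of the balls in $F$, the
probability that all bins of $S$ are irregular is at most $e^{-kx^2/200}$.
\end{lemma}

\begin{proof}
If all are irregular, then there are a round $t$ and a set $S'\subseteq S$
of size $k'=\lceil k/14\rceil$ whose bins all deviate in round $t$ in the
same direction. Fix $t$ and $S'$, and condition as in
Observation~\ref{obs:fresh}. We may assume that $S'\subseteq V_t$.

Let $Y$ count the requests that $S'$ receives in round $t$ from balls
outside $F$. It is binomial, and its mean satisfies
$k'\lambda_t-|F|\le\nu\le k'\lambda_t$. The total number of requests to
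$S'$ lies between $Y$ and $Y+|F|$, and $|F|\le28k'\le k'\delta_t/2$. So the
event in question implies $|Y-\nu|\ge a$, where $a=k'\delta_t/2$. Since
$\lambda_t\le\delta_t^2/x^2$ and $\delta_t\le\delta_t^2/x^2$,
\[
\frac{a^2}{2\nu+a}\ge\frac{k'\delta_t^2/4}{2\lambda_t+\delta_t/2}
\ge\frac{k'x^2}{10}\ge\frac{kx^2}{140}.
\]
By~(\ref{eq:bern}) and a union bound over $t$ and $S'$, the probability is
at most $14\cdot2^ke^{-kx^2/140}\le e^{-kx^2/200}$.
\end{proof}

\noindent{\bf Definition:}\quad
Let $h$ be the number of hubs, and let $N_s$, $N_\ell$ and $N_g$ be the
numbers of scouts, late balls and guides. Let $\good$ be the event that all
of the following hold.
\begin{enumerate}[(a)]
\item The numbers $h$, $N_s$, $N_\ell$, $N_g$ are within a factor $1\pm3/x$
of $nx^{-14}$, $2nx^{24}$, $2nx^{16}$, $2nx^{10}$ respectively.
\item At least $0.4n$ ordinary bins have $\xi_v=0$, and at least $0.4n$
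have $\xi_v=1$.
\item Fewer than $ne^{-x}$ bins are irregular.
\item At most $ne^{-x/2}$ balls have an irregular bin among their choices.
\end{enumerate}

\begin{lemma}\label{lem:good}
The complement of $\good$ is negligible.
\end{lemma}

\begin{proof}
The variables $h$, $N_s$ and $N_\ell$ are binomial, and given $h$, the
variable $N_g$ is binomial with mean $2x^{24}h$. By~(\ref{eq:bern}), a
binomial with mean $\nu$ has relative error more than $1/x$ with
probability at most $2e^{-\nu/(3x^2)}$. Here
$\nu/x^2\ge nx^{-16}\ge n^{1/25}$, which gives~(a). Part~(b) also follows
from~(\ref{eq:bern}).

Let $k=\lceil ne^{-x}\rceil$, so that $\binom nk\le e^{k(x+1)}$. By
Lemma~\ref{lem:joint} with $F=\emptyset$, part~(c) fails with probability
at most $e^{k(x+1)-kx^2/200}\le e^{-kx^2/400}$. This is negligible, since
either $x\ge\frac12\log n$ or $k\ge\sqrt n$.

If $x\ge\log n$, then (c) says that no bin is irregular, and (d) follows.
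Otherwise $k\le2ne^{-x}$, and $a=ne^{-x/2}$ is at least $\sqrt n$. The
number of choices that fall in a fixed set of $k$ bins is binomial with
mean $2\mu k\le a/6$. By~(\ref{eq:big}), the probability that some set of
$k$ bins receives $a$ or more choices is at most
$e^{k(x+1)}2^{-a}\le e^{a/3}2^{-a}$, which is negligible. Together with~(c)
this gives~(d).
\end{proof}

\noindent{\bf Definition:}\quad
The \emph{level} of an ordinary bin is its load, and the level of a hub is
its load plus $x^{24}$. Let $\theta_2=M-x^{28}$ and $\theta_4=M-x^{16}$. In
round $t\in\{2,4\}$, every bin accepts requests until its level
is~$\theta_t$.

\smallskip
Irregular bins have little effect on averages. Suppose that $\good$ holds,
and that in a sum of loads or levels we replace the term of each irregular
bin by any number in $[0,M+1]$. By (c) and~(d), the sum changes by at most
\begin{equation}\label{eq:irr}
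ne^{-x/2}+(M+1+x^{24})\,ne^{-x}\le n/10.
\end{equation}
The next observation is our form of the square-root step.

\begin{observation}\label{obs:sqrt}
Suppose that $\good$ holds, that $t\in\{2,4\}$, and that every regular bin
has level $\theta_t$ after round $t$. Let $A$ be the average level of all
bins after round $t+1$. Then $|\lambda_{t+1}-(A-\theta_t)|\le1/10$, and
after round $t+1$ the level of every regular bin is within
$\delta_{t+1}+1/10$ of $A$.
\end{observation}

\begin{proof}
By~(\ref{eq:irr}), the average level after round $t$ is within $1/10$ of
$\theta_t$. All requests of round $t+1$ are accepted. So the average level
rises by $\lambda_{t+1}$, and the level of a regular bin rises by an amount
within $\delta_{t+1}$ of $\lambda_{t+1}$.
\end{proof}

\begin{lemma}\label{lem:hub}
Suppose that $\good$ holds. After round~7 every ball is placed, every
regular ordinary bin $v$ has load exactly $M+\xi_v$, and every regular hub
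has load at most $M$.
\end{lemma}

\begin{proof}
Every request in rounds 3, 5 and~7 is accepted, so every ball is placed. We
follow the regular bins through the rounds.

\emph{Rounds 1--3.} After round~1 a regular bin has level $O(x^{24})$,
which is below $\theta_2$. Since $\lambda_2=\mu-O(x^{24})$ and
$\delta_2=O(x^{26})$, it receives more than $\theta_2$ requests in round~2.
So it reaches level exactly $\theta_2$. After round~3 only the late balls
and the guides are unplaced, so by~(a) the average level is
\[
(m-N_\ell-N_g+hx^{24})/n=\mu-2x^{16}+O(x^{15}).
\]
Observation~\ref{obs:sqrt} gives $\lambda_3\le x^{28}$, and hence
$\delta_3=O(x^{15})$. So every regular bin has level
$\mu-2x^{16}+O(x^{15})$, which is below $\theta_4$.

\emph{Rounds 4--5.} In round~4 a regular bin receives $2x^{16}+O(x^{15})$
requests, so it reaches level exactly $\theta_4$. After round~5 only the
guides are unplaced, and the average level is
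\[
(m-N_g+hx^{24})/n=\mu-x^{10}+O(x^9).
\]
Observation~\ref{obs:sqrt} gives $\lambda_5\le x^{16}$ and
$\delta_5=O(x^9)$. So every regular bin has level $\mu-x^{10}+O(x^9)$. In
particular, a regular hub has load $H+O(x^9)$, where
$H=\mu-x^{10}-x^{24}$.

\emph{Round 6.} A regular ordinary bin $v$ has load below $M$ and receives
$2x^{10}+O(x^9)$ requests. This is enough to bring it to exactly $M+\xi_v$.
The hubs accept nothing.

\emph{Round 7.} By (b) and~(\ref{eq:irr}), the number of balls placed in
rounds 1--6 is at least
\[
(n-h)M+0.4n+h\bigl(H-O(x^9)\bigr)-0.1n.
\]
The remaining balls number $h\lambda_7$, and $m\le nM$. Therefore
\[
H+\lambda_7\le M+O(x^9)-0.3\,n/h\le M-x^{14}/4.
\]
In particular $\lambda_7=O(x^{24})$, so $\delta_7=O(x^{13})$. The final
load of a regular hub is at most
\[
H+O(x^9)+\lambda_7+\delta_7\le M-x^{14}/4+O(x^{13})\le M.
\]
\end{proof}

\begin{corollary}\label{cor:seven}
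If $\log^{51}n\le\mu\le n^3$, then the hub protocol, with each ball
committing as soon as it is accepted, w.h.p.\ achieves load $M+1$ in seven
rounds. The same holds if each infinite threshold is replaced by $M+1$.
\end{corollary}

\begin{proof}
Here $x\ge\log n$, so on $\good$ all bins are regular and
Lemma~\ref{lem:hub} applies to all of them. Loads never decrease, so on
$\good$ a threshold of $M+1$ causes no extra rejections.
\end{proof}

Taking $m=n^2$ disproves the conjecture of~\cite{lpy}. We have assumed that
a bin treats its requests in random order, whereas the lower bound
of~\cite{lpy} lets an adversary influence this order. The
counterexample can be adapted to an adversary who knows all requests made
so far. Let second choices be drawn when they are first used. Change
round~7 so that each unplaced ball sends requests to $x^{16}$ new choices,
only hubs accept, and the ball takes one accepted request at random. Given
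(a), this costs $o(m)$ requests, and a ball misses all hubs with
probability at most $e^{-x^2/2}\le e^{-(\log^2n)/2}$. Otherwise it ends at
a uniform hub, independently of the past and of the other balls. That is
the only property of round~7 used above.

When $\mu>n^3$ there may be too few hubs, but now every two bins share many
balls.

\begin{lemma}\label{lem:huge}
If $\mu>n^3$, a symmetric two-choice protocol w.h.p.\ achieves load $M$ in
two rounds.
\end{lemma}

\begin{proof}
In round~1 each ball contacts both its choices and says which is the first.
Bin $v$ replies with a random name from $\{1,\dots,n^{c+3}\}$ and the
number $X_v$ of balls whose first choice it is. In round~2 each ball passes
the reply of its second choice to its first.

Outside a negligible event the names are distinct and,
by~(\ref{eq:bern}), two further facts hold. Every ordered pair of bins is
the pair of choices of at least $\mu/(2n)$ balls, and
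$|X_v-\mu|\le\sqrt\mu\log n$ for all $v$. Every bin then knows all the
names and all the $X_v$. So all bins can compute the same plan for moving
balls from bins with a surplus to bins with a deficit, leaving
$\lfloor\mu\rfloor$ or $\lceil\mu\rceil$ in each. No surplus exceeds
$\sqrt\mu\log n+1\le\mu/(2n)$. Hence each bin can carry out its part by
telling suitable balls to commit to their second choice, and the rest to
commit to their first.
\end{proof}

For small $\mu$ we place the last balls by the method of~\cite{lw}. We
include a proof because only some of our bins have room.

\begin{lemma}\label{lem:finish}
For each constant $\gamma\in(0,1)$ there is a constant $y_*$ with the
following property. Suppose that $y_0\ge y_*$, that at least $\gamma n$
bins have declared themselves \emph{open}, and that at most $n/y_0^2$ balls
are unplaced. Outside a negligible event, these balls can be placed in
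distinct open bins in $\max\{0,\log^*n-\log^*y_0\}+O(1)$ rounds using at
most $n$ requests. No ball ever sends more than $O(\log n)$ requests.
\end{lemma}

\begin{proof}
An open bin accepts the first request it sees and no other. Let
\[
y_{i+1}=e^{\gamma y_i/5},\qquad y_{\max}=2(c+2)\gamma^{-1}\log n,\qquad
z_i=\min\{y_i,y_{\max}\}.
\]
In round $i=0,1,\dots$, each unplaced ball sends requests to
$\lceil z_i\rceil$ new choices and commits to one that accepts, if there is
one. The last round is the first with $z_i=y_{\max}$.

For large $y_*$ we have $y_{i+1}\ge2y_i$, so a ball sends $O(y_{\max})$
requests in all. Also $w_i=\gamma y_i/10$ satisfies $w_{i+1}\ge e^{w_i}$,
which gives the stated number of rounds.

We show by induction that at most $n/z_i^2$ balls enter round $i$. If this
holds up to $i$, then rounds $0,\dots,i$ use at most
$\sum_{j\le i}2n/z_j\le4n/y_*+2n/y_{\max}\le\gamma n/2$ requests. Call a
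ball \emph{lucky} if in round $i$ it contacts an open bin that no other
ball has contacted in rounds $0,\dots,i$. A lucky ball is placed. Whatever
the other balls do, they leave $\gamma n/2$ open bins untouched, so a ball
is unlucky with probability at most $e^{-\gamma z_i/2}$.

In the last round this is $n^{-c-2}$, and a union bound finishes the proof.
In an earlier round, redirecting one request changes the luck of at most
three balls. By McDiarmid's inequality, except with probability
$e^{-\Omega(n^{1/3})}$, at most
$ne^{-\gamma y_i/2}+n^{2/3}\le n/z_{i+1}^2$ balls are unlucky.
\end{proof}

\noindent We can now prove Theorem~\ref{thm:main}.

\begin{proof}
For $\mu\ge\log^{51}n$, use Corollary~\ref{cor:seven} or
Lemma~\ref{lem:huge}.

For $\mu_0\le\mu<\log^{51}n$, run the hub protocol without committing. In
round~8 each bin with load above $M+1$ releases its excess, and the balls
that are not released commit. On $\good$, Lemma~\ref{lem:hub} and (d) show
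that at most $ne^{-x/2}\le n/\mu^2$ balls are released. By
Lemma~\ref{lem:hub}, (b) and~(c), at least $n/3$ bins have load at most
$M$. Declare the bins of load at most $M$ open, and apply
Lemma~\ref{lem:finish} with $\gamma=1/3$ and $y_0=\mu$.

For $\mu<\mu_0$, let $\gamma=1/(\mu_0+2)$ and let $y_*$ be the
corresponding constant. Begin with rounds in which each unplaced ball
contacts one new choice and all thresholds are $M+1$. At any time at least
$n/(M+1)\ge\gamma n$ bins have load at most $M$. While more than $n/y_*^2$
balls are unplaced, $\Omega(n)$ of these bins receive a request in a round,
both in expectation and (by McDiarmid's inequality) outside a negligible
event. So a constant number of rounds leaves at most $n/y_*^2$ balls
unplaced. Apply Lemma~\ref{lem:finish} with $y_0=y_*$.

In every case there are $O(m)$ messages outside a negligible event, and no
ball ever draws more than $O(\log n)$ choices. By symmetry, a ball draws
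$O(1)$ choices in expectation.
\end{proof}

We turn to Theorem~\ref{thm:two}. By Corollary~\ref{cor:seven} and
Lemma~\ref{lem:huge} we may assume that $\mu<\log^{51}n$. We start from a
provisional placement and a bound $Q$, and call a bin \emph{overfull} if
its provisional load exceeds $Q$.
\begin{itemize}\itemsep0ex
\item If $\mu\ge\mu_0$, the placement is that of the hub protocol and
$Q=M+1$.
\item If $\mu<\mu_0$, each ball is at its first choice and $Q$ is a large
constant. In this case ``irregular'' will mean ``overfull''.
\end{itemize}
In both cases all overfull bins are irregular, outside a negligible event.
Moreover, for any set $S$ of $k$ bins and any set $F$ of at most $2k$
balls,
\begin{equation}\label{eq:rare}
\Pr(\text{all bins of $S$ are irregular}\mid\text{the choices of $F$})
\le(32\mu)^{-2k}.
\end{equation}
In the first case this follows from Lemma~\ref{lem:joint}. In the second,
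$S$ must contain the first choices of at least $(Q-2)k$ balls outside $F$,
and we apply~(\ref{eq:big}).

The placement is repaired by the collision protocol of
Figure~\ref{fig:repair}. A bin accepts in at most one round, since it has
no pending balls afterwards. Overfull bins start empty, so no load ever
exceeds $Q+1$. Each ball sends and receives $O(1)$ messages.

\begin{figure}[ht]
\begin{center}
\framebox{
\begin{minipage}{0.93\linewidth}
Each ball asks both its choices whether they are overfull. If neither is,
it commits to its provisional bin. Otherwise it leaves that bin, becomes
\emph{pending}, and registers with both choices.\\[2pt]
An overfull bin has \emph{allowance} $Q$. Every other bin has
allowance~$1$.\\[2pt]
{\bf In each repair round}, a bin whose number of registrations is at most
its allowance accepts them all. An accepted ball cancels both registrations
at the start of the next round, and commits to a bin that accepted it.
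\end{minipage}}
\end{center}
\caption{The two-choice repair protocol.}
\label{fig:repair}
\end{figure}

Let $\Gamma$ be the multigraph on the bins with one edge for each ball that
is initially pending, joining its two choices. Every edge of $\Gamma$ has
an overfull end.

\begin{lemma}\label{lem:comp}
Outside a negligible event, every component of $\Gamma$ has fewer than
$k=\lceil\log^2n\rceil$ overfull bins.
\end{lemma}

\begin{proof}
Suppose that some component has $k$ or more. Grow a tree from one overfull
bin, repeatedly adding a shortest path to a new one. Each path has at most
two edges, so we obtain a tree with $z\le2k$ vertices, $k$ of them
overfull.

We bound the expected number of trees on $z$ bins, with distinct balls as
edges, in which $k$ marked bins are irregular. There are at most $4^z$
shapes, $2^z$ markings, $n^z$ ways to pick the bins and $m^{z-1}$ ways to
pick the balls. Each ball joins its intended pair of bins with probability
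$2/n^2$. Apply~(\ref{eq:rare}) with $F$ the set of these balls, and sum
over $z$. The expectation is at most
$2k\cdot n(16\mu)^{2k}(32\mu)^{-2k}=2kn4^{-k}$, which is $O(n^{-c-1})$.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $c_1=2c+2$. Outside a negligible event, every set of $z\le\log^3n$ bins
contains both choices of fewer than $3z/2+c_1$ balls.
\end{lemma}

\begin{proof}
Let $\ell=\lceil3z/2+c_1\rceil$. Since $\mu z^2\le n^{1/4}$, the
probability of a violation of size $z$ is at most
\[
\binom nz\binom m\ell\Bigl(\frac zn\Bigr)^{2\ell}
\le n^z\Bigl(\frac{\mu z^2}{n}\Bigr)^{\ell}\le n^{-z/8-3c_1/4}.
\]
Now sum over $z\ge1$.
\end{proof}

\noindent This allows us to prove Theorem~\ref{thm:two}.

\begin{proof}
Assume the conclusions of the last two lemmas, and fix a component of
$\Gamma$. Let $\Gamma_j$ consist of its edges that have not been accepted
after $j$ repair rounds. Let $U_j$ be the set of overfull bins that meet
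$\Gamma_j$, and let $W_j$ be the set of other bins with degree at least two
in $\Gamma_j$.

For any $W'\subseteq W_j$, the set $U_j\cup W'$ spans at least $2|W'|$
edges. If $|W'|=3|U_j|+2c_1$, this contradicts Lemma~\ref{lem:sparse}. So
$|W_j|<3|U_j|+2c_1$.

A bin of degree one accepts its ball. Hence every edge of $\Gamma_{j+1}$
lies within $U_j\cup W_j$, and by Lemma~\ref{lem:sparse} there are at most
$6|U_j|+4c_1$ such edges. Every bin of $U_{j+2}$ has degree more than $Q$
in $\Gamma_{j+1}$. So, if $U_j$ is not empty,
\[
|U_{j+2}|\le\frac{12|U_j|+8c_1}{Q}\le\frac{|U_j|}{\sqrt Q},
\]
because $Q$ is large. Since $|U_0|\le\log^2n$, the set $U_j$ is empty for
some $j=O(1+\log\log n/\log Q)$, and then no ball of the component is
pending. Finally, $\log Q=\Omega(\log(2\mu))$, and the load is at most
$Q+1$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Throughout this section we consider a symmetric protocol that achieves load
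$L$ in $r$ rounds with probability at least $1-1/n$. Necessarily $L\ge\mu$.

\begin{theorem}\label{thm:lower}
If each ball draws at most $K\ge1$ choices in expectation, and never more
than $e^{\sqrt{\log n}}$, then $r\ge\log^*n-\log^*(KL)-O(1)$.
\end{theorem}

\begin{theorem}\label{thm:lowertwo}
If the protocol is a $d$-choice protocol, where $d\ge2$, then
$r\ge\dfrac{\log\log n}{4\log(d(L+1))}-O(1)$.
\end{theorem}

For $K,d=O(1)$ and $L=O(\mu)$, these match Theorems~\ref{thm:main}
and~\ref{thm:two}. The plan is to run the protocol on a finite graph with
$T=L+1$ balls per bin, where it cannot succeed. Locally this graph looks
like something that occurs in the real system with fair probability. So if
the protocol were fast, trouble at any one node would be so rare that the
local lemma could avoid it everywhere.

We use the local lemma in the following form~\cite{as}. Consider finitely
many events, each determined by some of a family of independent variables,
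and write $A\sim B$ if distinct events $A$ and $B$ share a variable. If
there are weights $z_A\in[0,1)$ with
$\Pr(A)\le z_A\prod_{B\sim A}(1-z_B)$ for all $A$, then with positive
probability none of the events occurs.

Add a final round in which balls announce their commitments, and let $r$
now include this round. A ball \emph{fails} if it has not committed, and a
bin fails if it hears of more than $L$ commitments. A given node (ball or
bin) fails with probability at most $1/n$.

Let $D$ bound the number of choices of a ball, and draw all $D$ choices in
advance. This gives a bipartite graph in which an edge labelled $j$ joins
each ball to its $j$th choice. Each node has an independent random tape,
which we count as part of its state. The order in which a bin sees messages
can be generated by random tags from the senders' tapes. The protocol can
now be run on any labelled graph of this kind. The state of a node after
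$t$ rounds depends only on the graph and the tapes within distance $2t$,
and no message crosses an edge until the ball has drawn that choice.

\smallskip
\noindent{\bf Definition:}\quad
Let $\G$ be the random tree, rooted at a ball or at a bin, in which each
ball has one edge of each label $1,\dots,D$, and each bin has an
independent Poisson$(\mu)$ number of children for each label.

\begin{observation}\label{obs:gw}
If $(DT)^{2r+2}\le n^{1/100}$, then the radius-$2r$ neighbourhood of a
given node in the real graph can be coupled with that of the root of $\G$
so that they differ with probability at most $n^{-1/5}$.
\end{observation}

\begin{proof}
Explore both breadth first. The neighbourhood in $\G$ has expected size at
most $2(DT)^{2r}$, so it has more than $s=n^{1/4}$ nodes with probability
at most $2n^{-0.24}$. Suppose that at most $s$ nodes have been seen. The
number of unseen balls joined to the current bin by a given label is
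binomial, with $m-O(s)$ trials and success probability $1/(n-O(s))$. This
is within total variation distance $O(\mu s/n)$ of Poisson$(\mu)$. The
probability that expanding a node reveals a cycle is $O(\mu D^2s/n)$. The
total of these errors is $O(\mu D^2s^2/n)=O(n^{-0.49})$.
\end{proof}

\noindent{\bf Definition:}\quad
For $2\le d\le D$, let $\T_d$ be the infinite tree in which each ball has
one edge, and each bin has $T$ edges, of each label $1,\dots,d$. On a graph
with these labels only, the \emph{truncated run} is defined as follows. A
ball becomes \emph{spoiled} when it tries to draw a $(d+1)$st choice. In
step~(1) of each round, spoiled balls spoil all their neighbours, and in
step~(2) spoiled bins do so. Unspoiled nodes follow the protocol. Finally,
let $\Lambda(d,t)=K(dT)^{2t+3}$, where $K\ge1$ bounds the expected number
of choices of a ball. At most $2(dT)^{2t}\le\Lambda(d,t)$ nodes of $\T_d$
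lie within distance $2t$ of a given node.

\begin{lemma}\label{lem:transfer}
Suppose that $(DT)^{2r+2}\le n^{1/100}$ and $t\le r$. Let $B$ be a set of
states, and suppose that a given ball in the real system has a state in $B$
after $t$ rounds with probability at most $q$. Then, in the truncated run
on $\T_d$, the probability that a given ball is unspoiled and has a state
in $B$ after $t$ rounds is at most $e^{\Lambda(d,t)}(q+n^{-1/5})$. The same
holds for bins.
\end{lemma}

\begin{proof}
Consider $\G$ rooted at a node of the appropriate kind. Call a label
\emph{low} if it is at most $d$, and \emph{high} otherwise. The \emph{core}
consists of the nodes joined to the root by at most $2t$ low edges. We ask
two things of each bin in the core.
\begin{enumerate}[(i)]
\item It has exactly $T$ edges of each low label.
\item No child joined to it by a high label draws that choice in the first
$r$ rounds.
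\end{enumerate}
For (i), the bin needs $T$ or $T-1$ children of each low label. As
$1\le\mu\le T$, this has probability at least
$(e^{-\mu}/T!)^d\ge e^{-dT^2}$.

For (ii), whether a child with label $j$ draws its $j$th choice depends
only on its own subtree. The probability of this equals the probability
$q_j$ that the root ball of $\G$ draws its $j$th choice. By
Observation~\ref{obs:gw}, $\sum_jq_j\le K+Dn^{-1/5}\le2K$. The number of
children violating (ii) is therefore Poisson with mean at most $2K\mu$, and
it is zero with probability at least $e^{-2K\mu}$.

These requirements involve disjoint parts of the randomness, and none
involves the tapes of the core. Exposing the core from the root outwards,
we find that they all hold with probability at least
\[
\exp\bigl(-2(dT)^{2t}(dT^2+2K\mu)\bigr)\ge e^{-\Lambda(d,t)}.
\]
When they hold, the core is a copy of the radius-$2t$ neighbourhood in
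$\T_d$, with independent tapes.

Compare the run on $\G$ with the truncated run that uses these tapes. We
claim that after $i$ message steps, every unspoiled core node within
distance $2t-i$ of the root has the same state in both. This follows by
induction on $i$. The neighbours that could send to such a node along low
edges were unspoiled, so they send the same messages in both runs. Nothing
arrives along a high edge, by (ii) if the node is a bin, and because it has
drawn no high choice if it is a ball.

So if $p$ is the probability to be bounded, the root of $\G$ has a state in
$B$ with probability at least $e^{-\Lambda(d,t)}p$. By
Observation~\ref{obs:gw}, this is at most $q+n^{-1/5}$.
\end{proof}

For every $d$ there is a finite graph $G$ of girth more than $4r+2$ in
which each ball has one edge, and each bin has $T$ edges, of each label
$1,\dots,d$. Indeed, take one bin and $T$ balls, join each ball to the bin
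by $d$ labelled edges, and use the standard fact that a finite multigraph
has finite covers of arbitrarily large girth. Counting edges of label~1
shows that $G$ has $T>L$ times as many balls as bins. Hence
\begin{equation}\label{eq:pigeon}
\text{in every truncated run on $G$, some node is spoiled or fails.}
\end{equation}

\noindent We first prove Theorem~\ref{thm:lowertwo}.

\begin{proof}
Take $D=K=d$, so that no node is ever spoiled. Suppose that
$\Lambda=\Lambda(d,r)\le\sqrt{\log n}$. By Lemma~\ref{lem:transfer}, a node
of $G$ fails with probability at most $2e^\Lambda n^{-1/5}$. This event
shares tapes with at most $\Lambda^2\le\log n$ others. The local lemma,
with all weights $1/\log n$, gives tapes for which no node fails,
contradicting~(\ref{eq:pigeon}). So
$(dT)^{2r+4}\ge\Lambda>\sqrt{\log n}$, and the theorem follows.
\end{proof}

\noindent For Theorem~\ref{thm:lower} we must also prevent balls from
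drawing too many choices.

\begin{proof}
Let $D=\lfloor e^{\sqrt{\log n}}\rfloor$, and define
\[
d_0=2,\qquad \Lambda_t=\Lambda(d_t,t),\qquad
d_{t+1}=\lceil e^{4\Lambda_t}\rceil .
\]
Suppose that $\Lambda_r\le\sqrt{\log n}$. Then $T,d_r\le\sqrt{\log n}$ and
$r\le\log\log n$, so Lemma~\ref{lem:transfer} applies. Take $G$ with
$d=d_r$, and let $G_t$ be its subgraph with labels at most $d_t$. We define
events of \emph{rank} $0,\dots,r$ on the tapes of $G$.
\begin{itemize}\itemsep0ex
\item For $t<r$ and each ball $b$, the event $A_t(b)$ says that after $t$
rounds of the truncated run on $G_t$, the ball $b$ is unspoiled and is
about to bring its number of choices above $d_{t+1}$.
\item For each node $v$, the event $A_r(v)$ says that after the truncated
run on $G_r$, the node $v$ is unspoiled and fails.
\end{itemize}
In the real system the corresponding probabilities are at most $K/d_{t+1}$,
by Markov's inequality, and $1/n$. Since $K\le\Lambda_t\le\sqrt{\log n}$,
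Lemma~\ref{lem:transfer} shows that every event of rank $t\le r$ has
probability at most $e^{-2\Lambda_t}$.

An event of rank $t$ depends on at most $\Lambda_t$ tapes, and a tape
affects at most $\Lambda_s$ events of rank $s$. Give each event of rank $s$
the weight $e^{-\Lambda_s}$. We have $\Lambda_0\ge64$ and
$\Lambda_{s+1}\ge2\Lambda_s$, so $\sum_s\Lambda_se^{-\Lambda_s}\le1/2$. For
an event $A$ of rank $t$, it follows that
\[
z_A\prod_{B\sim A}(1-z_B)\ge
e^{-\Lambda_t}\exp\Bigl(-2\Lambda_t\sum_s\Lambda_se^{-\Lambda_s}\Bigr)
\ge e^{-2\Lambda_t}.
\]
By the local lemma there are tapes for which none of the events occurs.

With these tapes, no node is spoiled in the first $t$ rounds on $G_t$. This
is trivial for $t=0$. If it holds for $t$, then the first $t$ rounds on
$G_{t+1}$ are the same as on $G_t$, and since no $A_t(b)$ occurs, no node
is spoiled in round $t+1$ either. So the run on $G_r=G$ has no spoiled node
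and no failure, contradicting~(\ref{eq:pigeon}).

Hence $\Lambda_r>\sqrt{\log n}$. Since $\Lambda_t\ge4^{2t+3}\ge10t+30$, we
have
\[
\log\Lambda_{t+1}\le\log K+(2t+5)(4\Lambda_t+1+\log T)
\le(10t+30)\Lambda_t\le\Lambda_t^2 .
\]
So $w_t=4\Lambda_t^2$ satisfies $w_{t+1}\le4e^{w_t/2}\le e^{w_t}$. As
$w_r>\log n$ and $w_0=4K^2(2T)^6$, we conclude that
$r\ge\log^*n-\log^*w_0-1\ge\log^*n-\log^*(KL)-O(1)$.
\end{proof}

\section{Summary}

Concentrating the spare capacity in a sparse random set of bins lets three
square-root steps do the work of $\log\log(m/n)$ of them. This disproves
the conjecture of~\cite{lpy} on threshold protocols. It gives load
$\lceil m/n\rceil+1$ in $\max\{0,\log^*n-\log^*(m/n)\}+O(1)$ rounds with
$O(m)$ messages, and load $m/n+O(1)$ in $O(1+\log\log n/\log(2m/n))$ rounds
with two choices per ball. We have proved matching lower bounds for both.
The first of these assumes that no ball contacts more than
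$e^{\sqrt{\log n}}$ bins and, unlike the bound of~\cite{lw} for $m=n$, does
not allow addresses to be forwarded. Our results are asymptotic, and we
have made no attempt to optimize the exponents in Figure~\ref{fig:hub} or
the constant $\mu_0$, which is very large.

\begin{thebibliography}{99}

\bibitem{acmr} M.~Adler, S.~Chakrabarti, M.~Mitzenmacher and L.~Rasmussen,
\emph{Parallel randomized load balancing}, Random Structures Algorithms, 13
(1998), pp.~159--188.

\bibitem{as} N.~Alon and J.~H.~Spencer, \emph{The Probabilistic Method},
4th ed., Wiley, 2016.

\bibitem{abku} Y.~Azar, A.~Z.~Broder, A.~R.~Karlin and E.~Upfal,
\emph{Balanced allocations}, SIAM J. Comput., 29 (1999), pp.~180--200.

\bibitem{designs} B.~Barber, S.~Glock, D.~K\"uhn, A.~Lo, R.~Montgomery and
D.~Osthus, \emph{Minimalist designs}, Random Structures Algorithms, 57
(2020), pp.~47--63.

\bibitem{beck} J.~Beck, \emph{An algorithmic approach to the Lov\'asz local
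lemma.~I}, Random Structures Algorithms, 2 (1991), pp.~343--365.

\bibitem{bkss} M.~A.~Bender, W.~Kuszmaul, E.~Shi and R.~Silver,
\emph{History-independent load balancing}, in Proc. SODA, 2026.
arXiv:2602.11953.

\bibitem{bcsv} P.~Berenbrink, A.~Czumaj, A.~Steger and B.~V\"ocking,
\emph{Balanced allocations: The heavily loaded case}, SIAM J. Comput., 35
(2006), pp.~1350--1385.

\bibitem{selfish} P.~Berenbrink, T.~Friedetzky, L.~A.~Goldberg,
P.~W.~Goldberg, Z.~Hu and R.~Martin, \emph{Distributed selfish load
balancing}, SIAM J. Comput., 37 (2007), pp.~1163--1181.

\bibitem{em} E.~Even-Dar and Y.~Mansour, \emph{Fast convergence of selfish
rerouting}, in Proc. SODA, 2005.

\bibitem{hr} T.~Hagerup and C.~R\"ub, \emph{A guided tour of Chernoff
bounds}, Inform. Process. Lett., 33 (1990), pp.~305--308.

\bibitem{lpy} C.~Lenzen, M.~Parter and E.~Yogev, \emph{Parallel balanced
allocations: The heavily loaded case}, in Proc. SPAA, 2019.
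arXiv:1904.07532.

\bibitem{lw} C.~Lenzen and R.~Wattenhofer, \emph{Tight bounds for parallel
randomized load balancing}, Distrib. Comput., 29 (2016), pp.~127--142.
Full version: arXiv:1102.5425.

\bibitem{mcd} C.~McDiarmid, \emph{On the method of bounded differences}, in
Surveys in Combinatorics, Cambridge University Press, 1989, pp.~148--188.

\bibitem{sek} P.~Sanders, S.~Egner and J.~Korst, \emph{Fast concurrent
access to parallel disks}, Algorithmica, 35 (2003), pp.~21--55.

\bibitem{stemann} V.~Stemann, \emph{Parallel balanced allocations}, in
Proc. SPAA, 1996, pp.~261--269.

\end{thebibliography}

\end{document}
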